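\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\lA}{\mathsf{A}}
\newcommand{\lL}{\mathsf{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\rDiv}{\textsc{rDiv}}
\newcommand{\aDiv}{\textsc{aDiv}}
\newcommand{\Round}{\textsc{Round}}
\newcommand{\Nash}{\textsc{Nash}}
\newcommand{\LPO}{\mathrm{LPO}}
\newcommand{\LLPO}{\mathrm{LLPO}}
\newcommand{\Sep}{\mathrm{Sep}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\Att}{Att}
\DeclareMathOperator{\Lim}{Lim}
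\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}

\title{How discontinuous can a Semialgebraic Problem be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the degrees of discontinuity of all semialgebraic search problems, allowing finitely many oracle calls and taking division up to a factor of two for granted. The degrees correspond to the upward closed sets of non-empty words over a two-letter alphabet. The set belonging to a problem can be computed from its defining formula, and continuous and computable reducibility agree. For Nash equilibria on semialgebraic classes of games, the possible degrees form an infinite chain, all of which is realized by zero-sum games. As a side result, finding Nash equilibria is the hardest semialgebraic problem reducible to weak K\H{o}nig's lemma.
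\end{abstract}

\section{Introduction}
Finding a Nash equilibrium, solving polynomial inequalities and diagonalizing a symmetric matrix are tasks of one kind. Finitely many real numbers are given, and finitely many are sought, subject to a first-order condition over the ordered field of reals. Such \emph{semialgebraic} problems tend to be discontinuous, and hence not computable in the TTE-framework (\cite{weihrauch}). Weihrauch reducibility (\cite{bgp}) measures how badly continuity fails.

So far this measurement has been carried out one problem at a time. \textsc{Pauly} showed that Nash and correlated equilibria of bi-matrix games, as well as bounded systems of linear inequalities, have the degree of finitely many \emph{robust divisions}, while pure equilibria are strictly easier (\cite{pauly09}, \cite{pauly10}). Robust divisions were later shown to suffice for Gaussian elimination (\cite{kp}), and for bounded systems of polynomial inequalities and multiplayer games (\cite{cp}). Other tasks from linear algebra were measured by the discrete advice they need (\cite{ziegler}). These results do not explain why so few degrees keep appearing, or tell which others are possible.

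Here we treat all semialgebraic problems at once, under two conventions. First, a reduction may call its oracle any finite number of times\footnote{Later calls may depend on earlier answers. This is more liberal than making the calls in parallel (\cite{kp}), and we do not study the difference.}. Second, it may use \emph{approximate division}, which finds $a/b$ up to a factor of two for $0\le a\le b$, and returns an arbitrary value if $b=0$. This is much weaker than robust division. Differences that approximate division can remove are not classified in this paper.

To each non-empty word $w$ over the alphabet $\{\lA,\lL\}$ we attach an explicit problem $W_w$, where $W_\lA$ is robust division and $W_\lL$ is the test for zero. Our main result, Theorem \ref{main}, shows that under the two conventions every semialgebraic problem is equivalent to a finite product of the $W_w$. The degrees form a lattice isomorphic to that of the upward closed sets of non-empty words. Reducibility between semialgebraic problems is decidable, and a continuous reduction exists only if a computable one does.

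This locates Nash equilibria among all semialgebraic problems. Restricting to a semialgebraic class of games yields either the least degree or exactly one of $W_\lA\succ W_{\lA\lA}\succ W_{\lA\lA\lA}\succ\cdots$, and each of these occurs (Theorem \ref{games}). No semialgebraic problem lies strictly between Nash equilibria and weak K\H{o}nig's lemma (Theorem \ref{sep}). The semialgebraic degrees above Nash equilibria form a single chain (Corollary \ref{above}). The last two statements do not need the second convention.

The closest general classification we know is \textsc{Hertling}'s description of certain problems with discrete range by labeled forests (\cite{hertling}). In our setting the solutions range over a continuum, and this is the source of the letter $\lA$.

\section{Preliminaries}
\subsection{Semialgebraic Problems}
A \emph{problem} is a multi-valued function $F$ with non-empty domain. The elements $x\in\dom F$ are its \emph{instances}, and the elements of $F(x)$ are the \emph{solutions} to $x$. A subset of $\R^d$ is \emph{semialgebraic} if it is defined by a first-order formula in the language of ordered rings. No parameters are allowed, but real algebraic numbers are available, since they are definable. A map or a problem is semialgebraic if its graph is. The following are examples.
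\begin{itemize}
\item $\LLPO$: given $t\in\R$, select a true statement among $t\ge0$ and $t\le0$.
\item $\LPO$: given $t\in[0,1]$, decide whether $t=0$.
\item $\rDiv$, robust division: given $0\le a\le b$, find $y\in[0,1]$ with $by=a$.
\item Given the payoffs of a normal form game with fixed numbers of players and actions, find a Nash equilibrium in mixed strategies.
\end{itemize}
We use the maximum norm throughout. A set $S$ \emph{lies within $\delta$} of $Z$ if every point of $S$ has distance at most $\delta$ from some point of $Z$. For empty $Z$ this means that $S$ is empty.

\subsection{Comparing Discontinuity}
A name of $x\in\R$ is a sequence of rationals $q_i$ with $|q_i-x|<2^{-i}$, coded as an element of $\N^\N$. If $x_t\to x$, then every name of $x$ is a limit of names of the $x_t$. A continuous semialgebraic map is computable, because it is decidable whether it sends the part of its domain in one rational box into another rational box.

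\begin{definition}
Let $F$ be a problem and $\G$ a finite set of problems. We write $F\preceq\G$ if a computable partial function $\Phi$ directs the following process. Applied to a name of an instance $x$ of $F$ and the answers received so far, $\Phi$ returns a sequence whose first entry either selects some $G\in\G$ or says \emph{stop}. In the first case the rest of the sequence names an instance of $G$, and the next answer is any name of any solution to it. In the second case the rest names a solution to $x$. The process has to stop after finitely many rounds, whichever answers are received. If $\Phi$ is only required to be continuous, we write $F\preceq_c\G$.
\end{definition}

For a single oracle we write $F\preceq G$. This is the generalized Weihrauch reducibility of \cite{hj}, also written $F\le_{\mathrm W}G^\diamond$ (\cite{np}). It is transitive, and $\equiv$ and $\prec$ denote the associated equivalence and strict order. The product $F\times G$ asks to solve one instance of each problem.

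\subsection{Real Closed Fields}
For a real closed field $k$, a \emph{$k$-definable} set may use parameters from $k$. We use the same symbol for such a set and for its interpretation in a real closed extension $k'$, writing $Z(k')$ where the field matters. We need the following standard facts.

\begin{itemize}
\item[(R1)] The theory of real closed fields is complete and decidable and has quantifier elimination, so embeddings are elementary. Cell decomposition and definable choice hold. Every cell is mapped homeomorphically onto an open cell by a coordinate projection (\cite{bcr}, \cite{vdd}).

\item[(R2)] Let $v$ be a tuple in a real closed extension of $k$ that is algebraically independent over $k$. A $k$-definable set containing $v$ contains a neighborhood of $v$, and a $k$-definable map defined at $v$ is continuous near $v$. For a $k$-definable set $S$ with fibers $S_{v'}=\{y\mid(v',y)\in S\}$ we have $\cl(S)_v=\cl(S_v)$, by Hardt's triviality theorem (\cite[Section 9.3]{bcr}). Hence, if the fibers are uniformly bounded and $\delta>0$, then $S_{v'}$ lies within $\delta$ of $S_v$ for all $v'$ near $v$.

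\item[(R3)] A convex subring $V$ of a real closed field is a valuation ring with a convex maximal ideal $\m$. Every subfield of $V$ extends to a maximal subfield $k$, which is real closed and maps isomorphically onto $V/\m$ (\cite{vddl}). So each $u\in V$ has a \emph{standard part} $\st u\in k$ with $u-\st u\in\m$, and the elements of $\m$ are smaller than all positive elements of $k$. It follows that if a tuple $u$ from $V$ lies in a closed $k$-definable set, so does $\st u$, and that $\st\varphi(u)=\varphi(\st u)$ for $k$-definable $\varphi$ continuous near $\st u$. The convex subrings form a chain, which is finite if the field has finite transcendence degree over $\Q$.

\item[(R4)] In the situation of (R3), the trace on $k^e$ of a set definable in the larger field is $k$-definable. This is the Marker--Steinhorn theorem (\cite{ms}). In particular, for definable $Z\subseteq[-1,1]^e$ the set
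\[\st Z=\{y\in k^e\mid \dist(y,Z)<\delta\text{ for all positive }\delta\in k\}\]
is closed and $k$-definable.
\end{itemize}

\section{Divisions and Words}
\subsection{Approximate division}
\begin{definition}
The problem $\aDiv$ asks, given $0\le a\le b$, for some $y\in[0,1]$ with $a\le by\le2a$. The problem $\Round$ asks, given $0\le a\le b$ and $\varepsilon\in[0,1]$, for some $z\in[0,\varepsilon]$ with $|bz-\varepsilon a|\le\varepsilon^2b$.
\end{definition}

Clearly $\aDiv\preceq\rDiv$. The auxiliary problem $\Round$ approximates $a/b$ to precision $\varepsilon$, but has to reveal the result only at scale $\varepsilon$.

\begin{lemma}\label{base}
$\LLPO\preceq\aDiv$ and $\Round\preceq\aDiv$.
\end{lemma}
\begin{proof}
Consider a computation which may at some step $s$ announce a number $n\in\N$. Let $b=2^{-s}$ and $a=4^{-n}b$ if it does, and $a=b=0$ otherwise. This is a computable instance of $\aDiv$. Given a solution $y$, confirm for $k=0,1,\ldots$ one of the overlapping alternatives $y>4^{-k}/2$ and $y<4^{-k}$. Let $g\in\N\cup\{\infty\}$ be the first $k$ at which the former is confirmed. We can decide $g=k$ for each $k\in\N$, and $g=n$ if $n$ is ever announced.

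For $\LLPO$, announce $0$ on detecting $t>0$ and $1$ on detecting $t<0$. Answer $t\ge0$ if and only if $g=0$.

For $\Round$, confirm for $l=0,1,\ldots$ one of $\varepsilon>2^{-l-1}$ and $\varepsilon<2^{-l}$, and stop at the first $l$ for which the former is confirmed. Once $l$ is found and $b>0$ is detected, announce the code of a pair $(l,j)$ with $0\le j\le2^{l+1}$ and $|j2^{-l-1}-a/b|\le2^{-l-1}$. The output is approximated by $0$ as long as $l$ has not been found. Afterwards we check whether $g$ is one of the finitely many codes of such pairs $(l,j)$. We output $\varepsilon j2^{-l-1}$ if it is, and $0$ otherwise.
\end{proof}

\subsection{Problems indexed by words}
A \emph{word} is a finite sequence $w=w_1\ldots w_n$ of letters $\lA$ and $\lL$. We write $v_1\ldots v_k\sqsubseteq w$ if there are positions $d_1<\cdots<d_k$ with $w_{d_j}=\lA$ whenever $v_j=\lA$. So a word grows by inserting letters and by changing $\lL$ to $\lA$. By Higman's lemma (\cite{higman}), every upward closed set of words has finitely many minimal elements.

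\begin{definition}
Let $w$ be a word of length $n\ge1$. An instance of $W_w$ consists of reals $0\le a_i\le b_i\le1$ for $1\le i\le n$, and we put $b_0=1$. A solution is a pair $(i,z)$ of one of the following forms.
\begin{enumerate}
\item $i\le n$, $w_i=\lL$, $z=0$, and $b_{i-1}>0$ implies $b_i>0$.
\item $i\le n$, $w_i=\lA$, $0\le z\le b_{i-1}$ and $b_iz=b_{i-1}a_i$.
\item $i=n+1$, $z=0$ and $b_n=0$.
\end{enumerate}
\end{definition}

The problem $W_w$ is semialgebraic, and $W_\lL\equiv\LPO$ and $W_\lA\equiv\rDiv$. In general, the solver may either deal with the first pair $(a_1,b_1)$, or wait until $b_1>0$ becomes apparent and then face the rest of the word. The letter $\lA$ asks for a quotient, as in all-or-unique choice (\cite{kp}), and $\lL$ asks for a test for zero. The nesting is that of the bounded depth axioms of intermediate logic. Problems that grant several attempts at a much weaker task appear in \cite{mourad}.

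\subsection{Obstructions}
Our invariant tests a problem on nested convergent sequences. Tests on convergent sequences and on scattered sets were used in \cite{ps} and \cite{mourad}. We additionally record the levels at which uncountably many directions of approach are needed.

\begin{definition}
For a word $w$ of length $n$, a \emph{$w$-tree} is a rooted tree of height $n$ in which the children of each node of depth $i-1<n$ are partitioned into infinite sequences, called \emph{spines}. There is one spine if $w_i=\lL$, and there are uncountably many if $w_i=\lA$. A \emph{subtree} is a $w$-tree with the same root, obtained by deleting spines and passing to subsequences of spines. A labeling of the nodes by points of a metric space is \emph{continuous} if along each spine the labels converge to the label of the parent.
\end{definition}

\begin{definition}
A problem $F$ is \emph{$w$-tame} if for every continuous labeling of a $w$-tree by names of instances, some subtree has a continuous labeling by names of corresponding solutions. Otherwise $w$ is an \emph{obstruction} for $F$. The set of obstructions is $\Obs(F)$.
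\end{definition}

A continuous labeling by real vectors lifts to one by names, if we choose the names starting from the root. So for real instances and solutions we may ignore names. We also use two pruning principles. A continuous labeling with values in a discrete space is constant on a subtree, as we only need to delete finitely many members of each spine. For any coloring of the nodes with finitely many colors there is a subtree on which the color depends only on the depth, by induction on the height and the pigeonhole principle.

\begin{lemma}\label{monotone}
If $F\preceq_c\G$, then $\Obs(F)\subseteq\bigcup_{G\in\G}\Obs(G)$.
\end{lemma}
\begin{proof}
Assume that all $G\in\G$ are $w$-tame, and run the reduction at all nodes of a labeled $w$-tree simultaneously. In each round the values of $\Phi$ form a continuous labeling, and after pruning their first entry is constant. If it selects an oracle $G$, tameness of $G$ provides continuous answers on a subtree. The process at the root stops after finitely many rounds. At that point the outputs label the remaining subtree continuously.
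\end{proof}

In particular, $\Obs(F\times G)=\Obs(F)\cup\Obs(G)$ for semialgebraic $F$ and $G$.

\begin{lemma}\label{compact}
Let $Y$ be a compact subset of $\R^e$ or of $\{0,1\}^\N$ that contains a solution to every instance of $F$. Assume that whenever names of instances $x_t$ converge to a name of an instance $x$, and $y_t\in F(x_t)\cap Y$ converge to $y$, we have $y\in F(x)$. Then no word $\lL^n$ is an obstruction for $F$. If $Y$ is countable, then $\Obs(F)=\emptyset$.
\end{lemma}
\begin{proof}
Choose a solution in $Y$ at each leaf, and work towards the root. Thin out each spine so that its labels converge. The limit is a solution at the parent. If the parent has only one spine, we use this limit as its label. If it has uncountably many and $Y$ is countable, then uncountably many spines have the same limit, and we keep those.
\end{proof}

Taking $Y=\{0\}\cup\{2^{-k}\mid k\in\N\}$ gives $\Obs(\aDiv)=\emptyset$, and hence also $\Obs(\LLPO)=\emptyset$.

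\begin{theorem}\label{words}
$\Obs(W_v)=\{w\mid v\sqsubseteq w\}$.
\end{theorem}
\begin{proof}
Let $v$ have length $k$. First let $v\sqsubseteq w$ with positions $d_1<\cdots<d_k$, and put $d_0=0$. Take the $w$-tree whose spines are indexed by $\theta\in[0,1]$ at the letters $\lA$ and by $\theta=0$ at the letters $\lL$, with members indexed by $t=1,2,\ldots$. At nodes of depth less than $d_j$ put $a_j=b_j=0$. At all other nodes put $b_j=1/t$ and $a_j=\theta/t$, where $\theta,t$ are the indices of the node's ancestor of depth $d_j$. This labeling is continuous.

Suppose a subtree carries continuous solutions $(j,z)$. We may assume $j$ to be constant, and $j=k+1$ is wrong at the leaves. At a node of depth $d_j-1$ we have $b_{j-1}>0=b_j$, so $v_j=\lA$ and thus $w_{d_j}=\lA$. Along its spine $\theta$ we have $z=b_{j-1}\theta$. So different spines have different limits, a contradiction.

Now let $v\not\sqsubseteq w$, and let a $w$-tree be labeled continuously by instances. After pruning, whether $b_j>0$ holds depends only on the depth. By continuity, there is $d_j\in\N\cup\{\infty\}$ such that it holds exactly from depth $d_j$ on. If $d_k=\infty$, then $(k+1,0)$ is a solution everywhere. Otherwise there is some $j\in\{1,\ldots,k\}$ such that
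\begin{itemize}
\item $d_j\le d_{j-1}$, or
\item $d_{j-1}<d_j<\infty$, $v_j=\lA$, and $w_i=\lL$ for all $d_{j-1}<i\le d_j$.
\end{itemize}
Indeed, if there were none, one position from each interval $(d_{j-1},d_j]$ would witness $v\sqsubseteq w$.

If $v_j=\lL$, then $(j,0)$ is a solution everywhere. If $v_j=\lA$, put $z=0$ at depths less than $d_{j-1}$, and $z=b_{j-1}a_j/b_j$ at depths at least $\max(d_{j-1},d_j)$. Nodes of the remaining depths have a single spine. Working towards the root, we thin out these spines and define $z$ as the limit. Then $(j,z)$ is a solution everywhere. Continuity at the nodes of depth $d_{j-1}-1$ follows from $0\le z\le b_{j-1}$, and elsewhere it is clear.
\end{proof}

\section{The Degrees of Semialgebraic Problems}
We will show that the obstructions of a semialgebraic problem determine its degree. Both directions of the proof use the same device. If there is no reduction of a particularly simple kind, then an ordered ring witnesses this, and its prime ideals can be read as a word.

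\subsection{Derivations and test rings}
\begin{definition}
Let $F$ be a semialgebraic problem and $\G$ a set of semialgebraic problems. A \emph{position} is a semialgebraic set $P$ together with a continuous semialgebraic map $x:P\to\dom F$. The \emph{winning} positions are generated by three rules, in which all maps are continuous and semialgebraic.
\begin{enumerate}
\item $P$ is winning if there is a map $y$ with $y(s)\in F(x(s))$ for all $s\in P$.
\item $P$ is winning if, for some $f:P\to\R$, both $\{f\ge0\}$ and $\{f\le0\}$ are winning.
\item $P$ is winning if, for some $G\in\G$ and $h:P\to\dom G$, the set $\{(s,z)\mid z\in G(h(s))\}$ with the map $(s,z)\mapsto x(s)$ is winning.
\end{enumerate}
We call $F$ \emph{derivable} from $\G$ if $\dom F$ with the identity map is winning.
\end{definition}

A derivation is a finite object whose correctness is decidable by (R1). It uses a finite set $\G_0\subseteq\G$, and it describes a reduction $F\preceq\G_0\cup\{\LLPO\}$, in which the second rule is a call to $\LLPO$ and the third a call to $G$.

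\begin{definition}
Let $P_0\leftarrow P_1\leftarrow\cdots$ be continuous semialgebraic maps between non-empty semialgebraic sets. Let $R$ be the direct limit of the rings of continuous semialgebraic functions $P_m\to\R$. We call $R$ a \emph{test ring} if each of its elements is non-negative on some $P_m$ or non-positive on some $P_m$.

A tuple from $R$ \emph{lies in} a semialgebraic set $C$ if it maps some $P_m$ into $C$. A semialgebraic problem $F$ \emph{holds} in $R$ if for every tuple $x$ lying in $\dom F$ there is a tuple $y$ such that $(x,y)$ lies in the graph of $F$. Otherwise $F$ \emph{fails} in $R$.
\end{definition}

The next lemma follows the proof of Deligne's completeness theorem (\cite{mm}). Test rings are real closed rings in the sense of \cite{schwartz}, and they play the role that valuation rings play for covers by blow-ups (\cite{gk}). Their relevance to real algebra without sign tests is discussed in \cite{lm}. We prove the few properties that we need.

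\begin{lemma}\label{complete}
If $F$ is not derivable from $\G$, there is a test ring in which all members of $\G$ hold and $F$ fails.
\end{lemma}
\begin{proof}
We construct positions $P_m$ that are not winning, starting with $P_0=\dom F$. Each $P_m$ gives rise to countably many tasks: one for each function $f$ as in the second rule, and one for each pair $G,h$ as in the third. We schedule the tasks so that each is eventually treated, after pulling it back to the current position. To treat $f$, pass to one of $\{f\ge0\}$ and $\{f\le0\}$ that is not winning. To treat $G,h$, pass to $\{(s,z)\mid z\in G(h(s))\}$, which is not winning either.

The empty position is winning, so all $P_m$ are non-empty. The limit is a test ring in which each $G\in\G$ holds. A solution in this ring to the instance $x$ would make some $P_m$ winning by the first rule.
\end{proof}

Fix a test ring $R$. It is totally ordered. It is a domain, since $fg=0$ and $|f|\le|g|$ imply $f^2=0$. Let $\Omega$ be its field of fractions.

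The semialgebraic subsets of the $P_m$ form a direct system of Boolean algebras. Let $\Sigma$ be the compact space of ultrafilters on its limit, and call them \emph{points}. At a point each $f\in R$ has a sign, and the elements of sign zero form a convex prime ideal. This ideal determines all signs, and hence the point, so we identify the two. The points thus form a chain under inclusion, and $\{p\mid f\in p\}$ is clopen for every $f\in R$. The zero ideal is a point, because the sets $\{f\ne0\}$ for non-zero $f\in R$ have the finite intersection property.

For $p\in\Sigma$ let $k_p$ be the field of fractions of $R/p$, and let $f(p)$ be the image of $f\in R$. The field $k_p$ is real closed. Indeed, $R$ contains square roots of its non-negative elements. Moreover, the real parts of the complex roots of a monic real polynomial, listed in increasing order, are continuous semialgebraic functions of the coefficients, and for odd degree one of them is a root. As $R/p$ is a domain, monic polynomials of odd degree over $R/p$ therefore have roots, and clearing denominators gives the same over $k_p$. In particular $\Omega$ is real closed. By quantifier elimination and compactness,
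\begin{equation}\label{pointwise}
\text{a tuple $f$ lies in $C$}\iff f(p)\in C(k_p)\text{ for all }p\in\Sigma.
\end{equation}

Let $\m_p$ be the convex hull of $p$ in $\Omega$. It does not contain $1$, and it contains $\sqrt{|u|}$ whenever it contains $u$. It follows that $V_p=\{0\}\cup\{u\mid 1/u\notin\m_p\}$ is a convex subring of $\Omega$ with maximal ideal $\m_p$. We have $R\subseteq V_p$ and $R\cap\m_p=p$. So the residue field $\hat k_p=V_p/\m_p$ is a real closed extension of $k_p$. We write $u(p)\in\hat k_p$ for the residue of any $u\in V_p$.

The extension $k_p\subseteq\hat k_p$ can be proper. Its new elements are limits of quotients that cannot be computed in advance. The next lemma says that they are the only reason for a bounded quotient to lie outside $R$.

\begin{lemma}\label{member}
Let $u\in\Omega$ with $|u|\le1$. If $u(p)\in k_p$ for all $p\in\Sigma$, then $u\in R$.
\end{lemma}
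\begin{proof}
For each $p$ there are $f,g,\varepsilon\in R$ with $0<g\notin p$, $\varepsilon\in p$ and $|u-f/g|\le\varepsilon$. By compactness, finitely many such triples $(f_j,g_j,\varepsilon_j)$ suffice for the clopen sets $N_j=\{q\mid g_j\notin q,\ \varepsilon_j\in q\}$ to cover $\Sigma$. Consider the pair $(0,1)$, and those pairs $(f_j/g_j,\varepsilon_j)$ with $f_j/g_j\in R$. Choose among them a pair $(r,\delta)$ with least $\delta$. Since $|u-r|\le\delta$, it suffices to show $\delta=0$.

Suppose $\delta\ne0$. Among the $j$ for which $N_j$ has a point not containing $\delta$, choose one with largest $g_j$. Convexity of that point gives $\varepsilon_j<\delta$. Moreover, every point $q$ containing $g_j$ contains $\delta$. Otherwise $q\in N_l$ for a competing index $l$, and $g_l\notin q$ gives $g_l>g_j$.

So on some $P_m$ the function $\delta$ vanishes wherever $g_j$ does, and $|f_j-rg_j|\le2\delta g_j$. The quotient $(f_j-rg_j)/g_j$, extended by $0$ where $g_j=0$, is therefore continuous on $P_m$. Hence $f_j/g_j\in R$, contradicting the minimality of $\delta$.
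\end{proof}

\subsection{Problems reducible to a given problem}
The map $t\mapsto t/(1+|t|)$ is a semialgebraic homeomorphism from $\R$ onto $(-1,1)$, and applying it to all coordinates does not change the degree of a problem. From now on, $F$ is a semialgebraic problem with graph in $[-1,1]^d\times[-1,1]^e$, and $X=\dom F$.

An attack is a definable counterpart of a labeled tree. Its surviving solutions are computed by a recursion similar to Glaeser refinement (\cite{glaeser}).

\begin{definition}
Let $w$ be a word of length $n$. Let $U_0$ be a single point, and let $U_i=U_{i-1}\times[0,1]\times(0,1]$ if $w_i=\lA$, and $U_i=U_{i-1}\times(0,1]$ if $w_i=\lL$. We write elements of $U_i$ as $(u,\theta,\tau)$, with $\theta$ absent if $w_i=\lL$.

A \emph{$w$-attack} over a real closed field $k$ consists of $k$-definable maps $\xi_i:U_i\to X$ for $0\le i\le n$ with
\[|\xi_i(u,\theta,\tau)-\xi_{i-1}(u)|\le\tau.\]
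It \emph{starts} at $\xi_0$. Put $S_n(u)=F(\xi_n(u))$ and, going backwards,
\[\Lim_i(u,\theta)=\bigl\{y\mid(0,y)\in\cl\{(\tau,y')\mid y'\in S_i(u,\theta,\tau)\}\bigr\}.\]
Let $S_{i-1}(u)$ consist of those $y\in F(\xi_{i-1}(u))$ that lie in $\Lim_i(u)$ if $w_i=\lL$, and that lie in $\Lim_i(u,\theta)$ for infinitely many $\theta$ if $w_i=\lA$. The elements of $S_0$ are the \emph{survivors}, and the attack is \emph{successful} if there are none. Let $\Att(F)$ be the set of words with a successful attack over the real algebraic numbers.
\end{definition}

A definable subset of the line is infinite if and only if it contains an interval. So all these notions are first-order in the parameters of the attack. By (R1), a successful $w$-attack over any real closed field implies $w\in\Att(F)$, and $\Att(F)$ can be enumerated effectively. It does not contain the empty word.

The set $\Att(F)$ is upward closed. To change an $\lL$ to an $\lA$, ignore the new parameter $\theta$. To insert an $\lL$, ignore the new parameter $\tau$. This replaces some set $S_i(u)$ by $F(\xi_i(u))\cap\cl S_i(u)$, which has the same closure, and so does not affect success.

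\begin{theorem}\label{lower}
If $w\in\Att(F)$, then $W_w$ is derivable from $\{F\}$.
\end{theorem}
\begin{proof}
Suppose not. By Lemma \ref{complete} there is a test ring $R$ in which $F$ holds and an instance $(a_i,b_i)_{i\le n}$ of $W_w$ has no solution.

\emph{Step 1: a chain of points.} For $1\le i\le n$ we find a point $p_{i-1}$ with $b_{i-1}\notin p_{i-1}$ and $b_i\in p_{i-1}$. If $w_i=\lL$, it exists by (\ref{pointwise}), since $(i,0)$ is not a solution. If $w_i=\lA$, then $b_i\ne0$ for the same reason, and we put $\theta_i=a_i/b_i\in\Omega$. Now $b_{i-1}\theta_i\notin R$, as otherwise $(i,b_{i-1}\theta_i)$ would be a solution. Lemma \ref{member} gives a point $p_{i-1}$ at which the residue of $b_{i-1}\theta_i$ is outside $k_{p_{i-1}}$. Hence
\begin{equation}\label{transc}
b_{i-1}\notin p_{i-1},\qquad\theta_i(p_{i-1})\notin k_{p_{i-1}},\qquad b_i\in p_{i-1}.
\end{equation}
Finally $b_n\ne0$, since $(n+1,0)$ is not a solution, and we let $p_n$ be the zero ideal. As $b_i\in p_{i-1}\setminus p_i$, we obtain $p_0\supsetneq\cdots\supsetneq p_n$ and $b_0>\cdots>b_n>0$.

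\emph{Step 2: generic parameters.} Let $u_j=(\theta_1,b_1,\ldots,\theta_j,b_j)\in U_j(\Omega)$, omitting $\theta_i$ at the letters $\lL$. If $b_j\notin p$, the coordinates of $u_j(p)$ belong to $k_p$. We show by induction on $j$ that they are algebraically independent over $\Q$.

The tuple $(u_{j-1},\theta_j)(p_{j-1})$ is algebraically independent, by induction and (\ref{transc}), because $k_{p_{j-1}}$ is algebraically closed in $\hat k_{p_{j-1}}$. Write a non-zero rational polynomial as $H=\tau^l(H_0(u,\theta)+\tau H_1(u,\theta,\tau))$ with $H_0\ne0$. The value of the second factor at $u_j$ has non-zero residue at $p_{j-1}$. Since $p\subseteq p_{j-1}$, it lies outside $\m_p$. So does $b_j$, and therefore $H(u_j(p))\ne0$.

\emph{Step 3: an instance of $F$.} Take a successful $w$-attack, and put $x=\xi_n(u_n)\in\Omega^d$. Given a point $p$, let $j$ be greatest with $b_j\notin p$. Then $|x-\xi_j(u_j)|\le b_{j+1}+\cdots+b_n\in p$. By (R2), $\xi_j$ is continuous near $u_j(p)$. So (R3) gives
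\[x(p)=\xi_j(u_j(p))\in X(k_p).\]
By Lemma \ref{member} and (\ref{pointwise}), $x$ is a tuple from $R$ lying in $X$. As $F$ holds in $R$, there is $y\in R^e$ with $y(p)\in F(x(p))$ for all $p$. In particular $y(p_i)\in F(\xi_i(u_i(p_i)))$ for all $i$.

\emph{Step 4: a survivor.} We show $y(p_i)\in S_i(u_i(p_i))$ by downward induction. For $i=n$ this has just been noted. Assume it for some $i\ge1$, and let $S=\{(u,y')\mid u\in U_i,\ y'\in S_i(u)\}$. The distance from $(u_i,y)$ to $S$ has residue $0$ at $p_i$. So it lies in $\m_{p_i}\subseteq\m_{p_{i-1}}$. Writing $p=p_{i-1}$, we get
\[(u_{i-1}(p),\theta_i(p),0,y(p))\in\cl S.\]
By Step 2 and (R2), $y(p)\in\Lim_i(u_{i-1}(p),\theta_i(p))$. If $w_i=\lL$, this completes the induction. If $w_i=\lA$, the set of $\theta$ with $y(p)\in\Lim_i(u_{i-1}(p),\theta)$ is $k_p$-definable and contains $\theta_i(p)\notin k_p$. So it is infinite, which again completes the induction.

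Thus $y(p_0)$ is a survivor, contradicting the success of the attack.
\end{proof}

\subsection{Problems reducible to the $W_w$}
We now prove that attacks are the only reason for a semialgebraic problem to be hard. A test ring in which $F$ fails may have infinitely many points, but the field generated by the failing instance distinguishes only finitely many classes of them. These classes provide the letters of a word. Approximate division is used to move a solution slightly, so that it no longer depends on quantities that are unavailable in the ring.

\begin{theorem}\label{upper}
$F$ is derivable from $\{W_w\mid w\in\Att(F)\}\cup\{\aDiv,\Round\}$.
\end{theorem}
\begin{proof}
Suppose not. Let $R$ be a test ring in which all the listed problems hold and an instance $x$ of $F$ has no solution. Every $u\in\Omega$ with $0\le u\le1$ is a quotient $a/b$ with $a,b\in R$ and $0\le a\le b$. So $\aDiv$ and $\Round$ give the following for each such $u$.
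\begin{itemize}
\item[(D1)] There is $f\in R$ with $u\le f\le\min(2u,1)$.
\item[(D2)] For every $\varepsilon\in R$ with $0<\varepsilon\le1$ there is $z\in R$ with $0\le z\le\varepsilon$ and $|z/\varepsilon-u|\le\varepsilon$.
\end{itemize}

\emph{Step 1: the word.} Let $K$ be the real closure of $\Q(x)$ in $\Omega$. By (R3) there are only finitely many rings $V_p\cap K$. List them as $O_0\subsetneq\cdots\subsetneq O_n=K$, with maximal ideals $\n_0\supsetneq\cdots\supsetneq\n_n=0$. Let $\Sigma_i=\{p\mid V_p\cap K=O_i\}$, so that $\m_p\cap K=\n_i$ for $p\in\Sigma_i$.

Choose $K_0\subseteq\cdots\subseteq K_n=K$ with $K_i$ a maximal subfield of $O_i$. Let $\st_i:O_i\to K_i$ be the standard part map, and $x_i=\st_ix$. For $i<n$ the set $K_{i+1}\cap\n_i$ has positive elements, since $\st_{i+1}$ maps $\n_i\setminus\n_{i+1}$ to non-zero elements of it. Also, $K_i$ is a maximal subfield of the convex subring $O_i\cap K_{i+1}$ of $K_{i+1}$, so (R4) applies to these two fields.

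For $p\in\Sigma_i$, the residue map embeds $K_i$ into $\hat k_p$ and sends $x_i$ to $x(p)$. In particular $x_i\in X$. We interpret $K_i$-definable sets in $\hat k_p$ through this embedding. For $0\le i<n$ put
\[w_{i+1}=\begin{cases}\lL&\text{if $K_i$ is mapped into $k_p$ for every }p\in\Sigma_i,\\ \lA&\text{otherwise.}\end{cases}\]
Let $K_i'$ be the real closure of $\Q(x_i)$ in $K_i$ if $i<n$ and $w_{i+1}=\lA$, and let $K_i'=K_i$ otherwise. In all cases, including $i=n$,
\begin{equation}\label{known}
K_i'\text{ is mapped into $k_p$ for every }p\in\Sigma_i.
\end{equation}

\emph{Step 2: attacks.} By downward induction we construct $K_i$-definable sets $Z_i\subseteq F(x_i)$ with the following properties.
\begin{itemize}
\item[(Z1)] $Z_i\subseteq\st_iZ_{i+1}$ if $i<n$.
\item[(Z2)] $Z_i$ is a finite union of $K_i$-definable, relatively open subsets of $K_i'$-definable cells.
\item[(Z3)] For every positive $\delta\in K_i$ there is a $w_{i+1}\ldots w_n$-attack over $K_i$, starting at $x_i$, whose survivors lie within $\delta$ of $Z_i$.
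\end{itemize}
We begin with $Z_n=F(x_n)$. Suppose $Z_{i+1}$ is given, and let $\Lambda=\st_iZ_{i+1}$. By (R4) this set is closed and $K_i$-definable.

Apply (Z3) to $Z_{i+1}$ with a positive $\delta\in K_{i+1}\cap\n_i$. The resulting attack is defined by formulas with a tuple $c$ of parameters from $K_{i+1}$. For every positive $\tau\in K_i$, this tuple satisfies:
\begin{quote}
$(*)$\quad The formulas with parameters $c$ define an attack that starts within $\tau$ of $x_i$ and whose survivors lie within $\tau$ of $\Lambda$.
\end{quote}
This is a first-order condition on $c$ and $\tau$ over $K_i$. By (R1), for each such $\tau$ it is also satisfied by a tuple from $K_i$. Definable choice gives a $K_i$-definable map $\gamma$ on $(0,1]$ such that $c=\gamma(\tau)$ satisfies $(*)$ for all $\tau$.

If $w_{i+1}=\lL$, put $Z_i=\Lambda\cap F(x_i)$. Consider the attack that starts at $x_i$ and, for parameter $\tau$, continues with the attack given by $\gamma(\tau)$. Its survivors belong to $Z_i$, because $\Lambda$ is closed. This gives (Z3). Property (Z1) is clear, and (Z2) follows from cell decomposition, as $K_i'=K_i$.

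If $w_{i+1}=\lA$, let $s=(s_1,\ldots,s_m)$ be a transcendence basis of $K_i$ over $K_i'$. Then $\Lambda=\Lambda_s$ and $\gamma=\gamma_s$ are members of $K_i'$-definable families. By (R2), for all $s'$ near $s$ the set $\Lambda_{s'}$ is closed and $\gamma_{s'}$ satisfies $(*)$ with respect to $\Lambda_{s'}$. Decompose the $K_i'$-definable set
\[E=\{(y,s')\mid y\in\Lambda_{s'}\cap F(x_i)\}\]
into cells over $K_i'$, with the coordinates $y$ coming first. Let $E^\circ$ be the union of those cells whose fibers over the $y$-space are open in $K_i^m$. Put
\[Z_i=\{y\mid(y,s)\in E^\circ\}.\]
Again (Z1) is clear. Each cell of $E^\circ$ is open in $D\times K_i^m$, where the cell $D$ is its projection to the $y$-space. This gives (Z2).

For (Z3), let $\delta>0$ in $K_i$. By (R2) there is a positive $\rho\in K_i$ such that all $s'$ with $|s'-s|\le\rho$ are near $s$ in the above sense, and $\{y\mid(y,s')\in E^\circ\}$ lies within $\delta$ of $Z_i$. Describe $E\setminus E^\circ$ by sign conditions on finitely many polynomials, and let $N$ exceed their degrees. Define
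\[\kappa(\theta)=s+\rho\cdot\bigl(\theta,\theta^N,\ldots,\theta^{N^{m-1}}\bigr)\qquad(0\le\theta\le1).\]
For fixed $y$, the fiber of $E\setminus E^\circ$ has empty interior. So it is covered by the zero sets of those describing polynomials that do not vanish identically for this $y$. None of these vanishes identically on the curve $\kappa$, by the uniqueness of expansions in base $N$. Hence $(y,\kappa(\theta))\in E\setminus E^\circ$ for only finitely many $\theta$.

Now consider the attack that starts at $x_i$ and, for parameters $\theta,\tau$, continues with the attack given by $\gamma_{\kappa(\theta)}(\tau)$. A survivor $y$ satisfies $(y,\kappa(\theta))\in E$ for infinitely many $\theta$. So $(y,\kappa(\theta))\in E^\circ$ for some $\theta$, and $y$ is within $\delta$ of $Z_i$. This proves (Z3).

\emph{Step 3: $Z_0$ is empty.} Call $y\in Z_i(\Omega)$ \emph{available} at level $i$ if $y(p)\in Z_i\cap k_p^e$ for all $p\in\Sigma_i$. We first show that for each $y\in Z_i(\Omega)$ and each positive $\delta\in K_i$ there is an available $y'$ with $|y'-y|\le\delta$.

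By (Z2) and (R1), $Z_i$ is a finite union of sets $\varphi_j(Q_j)$. Here $\varphi_j$ is a continuous $K_i'$-definable map on an open cell, and $Q_j$ is a $K_i$-definable open subset of that cell with coordinates in $[-1,1]$. There is $\eta\in K_i$ with $0<\eta<1$ and the following property:
\begin{quote}
For every $y\in Z_i$ there are $j$ and $v$ such that the closed ball of radius $2\eta$ around $v$ is contained in $Q_j$, and is mapped by $\varphi_j$ to within $\delta$ of $y$.
\end{quote}
Over $\R$ the existence of such an $\eta$ follows from continuity, by choosing a finite $\delta/2$-dense subset of the bounded set $Z_i$. By (R1) it holds over $K_i$ as well, and the displayed property passes to $\Omega$.

Given $y\in Z_i(\Omega)$, take such $j$ and $v$. By (D1) there is $\varepsilon\in R$ with $\eta/2\le\varepsilon\le\eta$. Applying (D2) to the absolute values of the coordinates of $v$, we get a tuple $z$ from $R$ such that $v'=z/\varepsilon$ satisfies $|v'-v|\le\eta$. Put $y'=\varphi_j(v')$, so that $y'\in Z_i(\Omega)$ and $|y'-y|\le\delta$.

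Let $p\in\Sigma_i$. As $\eta\notin\m_p$, we have $\varepsilon\notin p$, so $v'(p)$ has coordinates in $k_p$. The distance from $v'$ to the complement of $Q_j$ is at least $\eta$. This is a closed condition over $K_i$, so $v'(p)\in Q_j$ by (R3). Again by (R3), $y'(p)=\varphi_j(v'(p))\in Z_i$. This value belongs to $k_p^e$ by (\ref{known}). Thus $y'$ is available.

Suppose now that $Z_0\ne\emptyset$. By (Z1) all $Z_i$ are non-empty. For $i<n$, every point of $Z_i(K_{i+1})$ has its standard part in the closed set $\st_iZ_{i+1}$, so its distance from $Z_{i+1}$ lies in $\n_i$. The supremum of these distances exists in $K_{i+1}$ and is at most twice one of them, so it also lies in $\n_i$. Hence there is a positive $\delta_i\in K_{i+1}\cap\n_i$ such that $Z_i$ lies within $\delta_i$ of $Z_{i+1}$. This remains true in $\Omega$.

We can therefore choose successively $y_i\in Z_i(\Omega)$, available at level $i$, with $|y_{i+1}-y_i|\le2\delta_i$. Let $y=y_n$. For $p\in\Sigma_i$ we have $|y-y_i|\le2(\delta_i+\cdots+\delta_{n-1})\in\n_i\subseteq\m_p$. So $y(p)=y_i(p)$ belongs to $k_p^e$ and to $F(x(p))$. By Lemma \ref{member} and (\ref{pointwise}), $y$ is a solution to $x$ in $R$, a contradiction.

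\emph{Step 4: $W_w$ fails in $R$.} By Step 3 and (Z3) there is a successful $w$-attack over $K_0$. So $w\in\Att(F)$, and $W_w$ holds in $R$. We construct an instance without a solution.

For $1\le i\le n$ take a positive $e_i\in K_i\cap\n_{i-1}$, and use (D1) to find $b_i\in R$ with $e_i\le b_i\le\min(2e_i,1)$. Then $b_n\ne0$, and every $p\in\Sigma_{i-1}$ satisfies $b_{i-1}\notin p$ and $b_i\in p$. If $w_i=\lL$, put $a_i=0$. If $w_i=\lA$, there are $p\in\Sigma_{i-1}$ and $c\in K_{i-1}$ with $c(p)\notin k_p$. Replacing $c$ by $\pm c^{\pm1}$, we may assume $0<c<1$. By (D2) there is $a_i\in R$ with $0\le a_i\le b_i$ and $|a_i/b_i-c|\le b_i$. Thus $(a_i/b_i)(p)\notin k_p$ for this $p$.

Let $(i,z)$ be a solution to this instance in $R$. Since $R$ is a domain, $i$ is one of the constants $1,\ldots,n+1$. The case $i=n+1$ contradicts $b_n\ne0$. If $w_i=\lL$, the solution is wrong at every point of $\Sigma_{i-1}$. If $w_i=\lA$, then $a_i/b_i=z/b_{i-1}$ has its residue in $k_p$ for every $p\in\Sigma_{i-1}$, contrary to the choice of $a_i$.
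\end{proof}

\subsection{The classification}
\begin{theorem}\label{main}
Let $F$ and $G$ be semialgebraic problems.
\begin{enumerate}
\item $\Obs(F)$ is an upward closed set of non-empty words. Its minimal elements $v^1,\ldots,v^r$ can be computed from a formula defining $F$.
\item For non-empty $w$, we have $W_w\preceq\{F,\LLPO\}$ if and only if $w\in\Obs(F)$.
\item $F\times\aDiv\equiv W_{v^1}\times\cdots\times W_{v^r}\times\aDiv$.
\item The statements
\[F\preceq\{G,\aDiv\},\qquad F\preceq_c\{G,\aDiv\},\qquad\Obs(F)\subseteq\Obs(G)\]
are equivalent, and it is decidable whether they hold.
\end{enumerate}
\end{theorem}
\begin{proof}
After rescaling, Theorem \ref{upper} and Lemma \ref{base} give a finite set $T\subseteq\Att(F)$ with $F\preceq\{W_v\mid v\in T\}\cup\{\aDiv\}$. By Lemma \ref{monotone} and Theorem \ref{words}, $\Obs(F)$ is contained in the upward closure of $T$, and hence in $\Att(F)$. Conversely, for $w\in\Att(F)$ Theorem \ref{lower} gives $W_w\preceq\{F,\LLPO\}$, and this implies $w\in\Obs(W_w)\subseteq\Obs(F)$. So $\Obs(F)=\Att(F)$ is the upward closure of $T$, and the second claim holds.

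To compute such a set $T$, enumerate $\Att(F)$, and search at the same time for a derivation of $F$ from $\aDiv$, $\Round$ and the problems $W_v$ for the words found so far. The search terminates by Theorem \ref{upper}. This proves the first claim.

In the fourth claim, the first statement implies the second, and the second implies the third by Lemma \ref{monotone}. If the third holds, then $W_v\preceq\{G,\LLPO\}$ for all $v\in T$ by the second claim, and the first statement follows. Decidability follows from the first claim. Finally, both sides in the third claim have the same obstructions, so it follows from the fourth.
\end{proof}

\begin{corollary}\label{lattice}
The map $\Obs$ is an order isomorphism from the degrees of the semialgebraic problems $F$ with $\aDiv\preceq F$ onto the lattice of upward closed sets of non-empty words. In particular there is no infinite ascending chain of such degrees. The least one is that of $\aDiv$, and the greatest one is that of $\LPO$.
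\end{corollary}
\begin{proof}
By Higman's lemma and Theorem \ref{words}, every upward closed set of non-empty words is the set of obstructions of a finite product of problems $W_v$ and $\aDiv$. Higman's lemma also excludes ascending chains. The word $\lL$ lies below all non-empty words, and $\aDiv\preceq\rDiv\preceq\LPO$.
\end{proof}

The choice of $\aDiv$ is less special than it may seem. Closed choice on a countable compact subset of $\{0,1\}^\N$ has no obstructions, by Lemma \ref{compact}. So adding any such principle to $\aDiv$ creates no new reductions between semialgebraic problems.

Problems such as $\Nash$, where the size of the game is not fixed, are coproducts $\coprod_mF_m$ of a computable sequence of semialgebraic problems. An instance of the coproduct is a number $m$ together with an instance of $F_m$. These problems yield no further degrees.

\begin{corollary}\label{families}
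For every computable sequence of formulas defining problems $F_m$ there is an $M$ with $\aDiv\times\coprod_mF_m\equiv\aDiv\times F_0\times\cdots\times F_M$.
\end{corollary}
\begin{proof}
By Higman's lemma, $\bigcup_m\Obs(F_m)=\Obs(G)$ for some $G=F_0\times\cdots\times F_M$. Given $m$, search for a derivation of $F_m$ from $\aDiv$, $\Round$ and some problems $W_v$, together with derivations of these $W_v$ from $G$. They exist by Theorems \ref{lower} and \ref{upper}, and they provide a reduction uniformly in $m$. The converse reduction is trivial.
\end{proof}

\section{Additional Results}
\subsection{Classes of games}
The Nash equilibria of a game are bounded, and limits of equilibria are equilibria. For problems of this kind the letter $\lL$ is superfluous.

\begin{lemma}\label{closed}
Let $F$ be semialgebraic with uniformly bounded solutions, and let its graph be closed in $\dom F\times\R^e$. Then $\Obs(F)$ is empty, or its only minimal element is $\lA^n$ for some $n\ge1$.
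\end{lemma}
\begin{proof}
Rescaling preserves the hypotheses. The words $\lA^n$ form a chain, so it suffices to show that a letter $w_i=\lL$ can be deleted from any $w\in\Att(F)$. Take a successful $w$-attack, and interpret it over $\R$. As the graph is closed, $S_{i-1}(u)=\Lim_i(u)$. By compactness, for every $\delta>0$ the set $S_i(u,\tau)$ lies within $\delta$ of $S_{i-1}(u)$ for all small $\tau$.

If $i=1$, then $S_1(\tau)=\emptyset$ for some rational $\tau$, and we start the attack at $\xi_1(\tau)$. If $i>1$, write $u=(u',\theta,\sigma)$. Choose semialgebraically some $g(u)\in(0,\sigma]$ such that $S_i(u,g(u))$ lies within $\sigma$ of $S_{i-1}(u)$. Merge the steps $i-1$ and $i$ by using the parameters
\[\bigl(u',\theta,\sigma/2,g(u',\theta,\sigma/2)\bigr).\]
This is an attack for the shorter word. Its sets $\Lim_{i-1}(u',\theta)$ are contained in the old ones, so it is successful.
\end{proof}

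For a semialgebraic set $\mathcal C$ of normal form games with any fixed numbers of players and actions, let $\Nash_{\mathcal C}$ be the problem of finding a Nash equilibrium of a game in $\mathcal C$.

\begin{theorem}\label{games}
The problem $\Nash_{\mathcal C}\times\aDiv$ is equivalent to exactly one member of the chain
\[\aDiv\prec\cdots\prec W_{\lA\lA\lA}\times\aDiv\prec W_{\lA\lA}\times\aDiv\prec\rDiv,\]
and this member can be computed from a formula defining $\mathcal C$. Every member occurs for a class of two-player zero-sum games.
\end{theorem}
\begin{proof}
The first claim follows from Lemma \ref{closed} and Theorem \ref{main}. The least member occurs for $1\times1$ games. To realize $W_{\lA^n}$, we replace the choice of an index by a convex combination, as in disjunctive programming (\cite{balas}).

Given an instance $(a_i,b_i)_{i\le n}$, write the mixed strategies of the column player as $v=(\lambda_1,\ldots,\lambda_n,z_1,\ldots,z_n)$. Let the payoff matrix $M$ of the row player have as its rows the zero form and, for $1\le i\le n$, the linear forms
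\[z_i-b_{i-1}\lambda_i,\qquad\pm(b_iz_i-b_{i-1}a_i\lambda_i),\qquad-a_i\lambda_i.\]
Let $\mathcal C$ consist of the resulting games $(M,-M)$. The instance can be read off the entries of $M$.

A solution $(n+1,0)$ can be replaced by $(n,0)$, so let $(i,z)$ be a solution with $i\le n$. Put $\lambda_i=1/(1+z)$ and $z_i=z/(1+z)$, and let all other weights be $0$. Then $Mv\le0$, and the zero row and $v$ form an equilibrium. In particular the game has value $0$.

Conversely, the column strategy of any equilibrium therefore satisfies $Mv\le0$. As $z_i\le\lambda_i$ for all $i$, some $\lambda_i$ is positive. We can find such an $i$, and $(i,z_i/\lambda_i)$ is a solution. Hence $\Nash_{\mathcal C}\equiv W_{\lA^n}$.
\end{proof}

Together with Corollary \ref{families} and the reduction of $\rDiv$ to $2\times2$ games (\cite{pauly09}), this recovers $\Nash\equiv\rDiv$ for any number of players, which is due to \cite{cp}.

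\subsection{$\Nash$ and $\Sep$}
The problem $\Sep$ asks for a set separating two disjoint subsets of $\N$ that are given by enumerations. It is equivalent to weak K\H{o}nig's lemma (\cite{gm}), and \cite{pauly09} shows that finding equilibria of bi-matrix games is strictly reducible to it. No semialgebraic problem lies in the gap. The next theorem makes no assumption of closedness or boundedness.

\begin{theorem}\label{sep}
For a semialgebraic problem $F$ the following are equivalent.
\begin{enumerate}
\item $F\preceq_c\Sep$.
\item No word $\lL^n$ is an obstruction for $F$.
\item $F\preceq\rDiv$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first statement implies the second by Lemmas \ref{monotone} and \ref{compact}. If the second holds, every obstruction contains the letter $\lA$, so $\Obs(F)\subseteq\Obs(\rDiv)$. Theorem \ref{main} and $\aDiv\preceq\rDiv$ then give the third. The third implies the first, because $\rDiv\preceq\Sep$ (\cite{pauly09}).
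\end{proof}

\begin{corollary}\label{above}
The degrees of the semialgebraic problems $F$ with $\rDiv\preceq F$ form the chain
\[\rDiv\prec\cdots\prec W_{\lL\lL\lL}\times\rDiv\prec W_{\lL\lL}\times\rDiv\prec\LPO.\]
Moreover, every semialgebraic problem $F$ satisfies exactly one of $F\equiv\LPO$ and $F\preceq W_{\lL\lL}\times\rDiv$.
\end{corollary}
\begin{proof}
An upward closed set containing $\lA$ is determined by the least $n$, if any, for which it contains $\lL^n$. So the chain comes from Corollary \ref{lattice}. If $\lL\notin\Obs(F)$, every obstruction lies above $\lA$ or above $\lL\lL$, and $F\preceq W_{\lL\lL}\times\rDiv$. Since $F\preceq\LPO$ always holds, it remains to show that $\lL\in\Obs(F)$ implies $\LPO\preceq F$.

Take a successful $\lL$-attack. The map $\xi_1$ is continuous on some $(0,\tau_0]$ with $\tau_0$ rational, and extends continuously by $\xi_1(0)=\xi_0$. Given $t\in[0,1]$, obtain some $y\in F(\xi_1(\tau_0t))$. Search for a proof of $t>0$. At the same time, search for a rational $\delta>\tau_0t$ and a rational open box around $y$ that misses $F(\xi_1(\tau))$ for all $0<\tau<\delta$. The second search cannot succeed if $t>0$. It does succeed if $t=0$, because $y$ is not a survivor.
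\end{proof}

The usual refinements of Nash equilibria lie at the top of this chain. For $t\in[0,1]$ consider the game with payoff matrices
\[A=\begin{pmatrix}0&1\\t&0\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\1&0\end{pmatrix}.\]
For $t>0$ its only Nash equilibrium uses the second row, while for $t=0$ the second row is weakly dominated. So any semialgebraic refinement that exists for these games and excludes weakly dominated strategies is equivalent to $\LPO$. Trembling-hand perfection is an example.

\subsection{Below approximate division}
In Theorem \ref{main}, $\aDiv$ cannot be replaced by $\LLPO$, which is the degree of finding pure equilibria (\cite{pauly09}). The problem $\aDiv$ has no obstructions, and yet:

\begin{theorem}
$\aDiv\not\preceq_c\LLPO$.
\end{theorem}
\begin{proof}
Suppose there is a reduction, and fix one name for each of the two possible answers of $\LLPO$. On a fixed name of $(0,0)$ the reduction has finitely many runs, by K\H{o}nig's lemma. Choose $\theta\in(0,1)$ such that none of their outputs lies in $[\theta,2\theta]$.

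Take names of the instances $(\theta/t,1/t)$ converging to the fixed name as $t\to\infty$, and one run for each. Passing to a subsequence in each round, we may assume that these runs make the same decisions and receive the same answers. As the graph of $\LLPO$ is closed, these answers also form a run on $(0,0)$. Its output is a limit of elements of $[\theta,2\theta]$, a contradiction.
\end{proof}

We leave open how the semialgebraic degrees are structured when only $\LLPO$ is taken for granted, and whether reducibility remains decidable in that case.

\begin{thebibliography}{99}
\bibitem{balas} E.~Balas. Disjunctive programming. \emph{Annals of Discrete Mathematics} 5, 3--51, 1979.
\bibitem{bcr} J.~Bochnak, M.~Coste and M.-F.~Roy. \emph{Real Algebraic Geometry}. Springer, 1998.
\bibitem{bgp} V.~Brattka, G.~Gherardi and A.~Pauly. Weihrauch complexity in computable analysis. In \emph{Handbook of Computability and Complexity in Analysis}, 367--417. Springer, 2021.
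\bibitem{cp} T.~Crook and A.~Pauly. The Weihrauch degree of finding Nash equilibria in multiplayer games. arXiv:2109.00972.
\bibitem{vdd} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.
\bibitem{vddl} L.~van den Dries and A.~Lewenberg. $T$-convexity and tame extensions. \emph{Journal of Symbolic Logic} 60, 74--102, 1995.
\bibitem{gk} O.~Gabber and S.~Kelly. Points in algebraic geometry. \emph{Journal of Pure and Applied Algebra} 219, 2015.
\bibitem{gm} G.~Gherardi and A.~Marcone. How incomputable is the separable Hahn--Banach theorem? \emph{Notre Dame Journal of Formal Logic} 50, 393--425, 2009.
\bibitem{glaeser} G.~Glaeser. \'Etude de quelques alg\`ebres tayloriennes. \emph{Journal d'Analyse Math\'ematique} 6, 1--124, 1958.
\bibitem{hertling} P.~Hertling. Forests describing Wadge degrees and topological Weihrauch degrees of certain classes of functions and relations. \emph{Computability} 9, 249--307, 2020.
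\bibitem{higman} G.~Higman. Ordering by divisibility in abstract algebras. \emph{Proceedings of the London Mathematical Society} (3) 2, 326--336, 1952.
\bibitem{hj} D.~Hirschfeldt and C.~Jockusch. On notions of computability-theoretic reduction between $\Pi^1_2$ principles. \emph{Journal of Mathematical Logic} 16, 2016.
\bibitem{kp} T.~Kihara and A.~Pauly. Dividing by zero -- how bad is it, really? In \emph{MFCS 2016}. arXiv:1606.04126.
\bibitem{lm} H.~Lombardi and A.~Mahboubi. Geometric theories for real number algebra without sign test or dependent choice axiom. arXiv:2408.10290.
\bibitem{mm} S.~Mac Lane and I.~Moerdijk. \emph{Sheaves in Geometry and Logic}. Springer, 1992.
\bibitem{ms} D.~Marker and C.~Steinhorn. Definable types in o-minimal theories. \emph{Journal of Symbolic Logic} 59, 185--198, 1994.
\bibitem{mourad} D.~Mourad. A rank for discontinuities of multivalued functions. arXiv:2607.08909.
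\bibitem{np} E.~Neumann and A.~Pauly. A topological view on algebraic computation models. \emph{Journal of Complexity} 44, 1--22, 2018.
\bibitem{pauly09} A.~Pauly. How discontinuous is computing Nash equilibria? arXiv:0907.1482.
\bibitem{pauly10} A.~Pauly. How incomputable is finding Nash equilibria? \emph{Journal of Universal Computer Science} 16, 2686--2710, 2010.
\bibitem{ps} A.~Pauly and G.~Sold\`a. Sequential discontinuity and first-order problems. arXiv:2401.12641.
\bibitem{schwartz} N.~Schwartz. \emph{The Basic Theory of Real Closed Spaces}. Memoirs of the American Mathematical Society 397, 1989.
\bibitem{weihrauch} K.~Weihrauch. \emph{Computable Analysis}. Springer, 2000.
\bibitem{ziegler} M.~Ziegler. Real computation with least discrete advice: a complexity theory of nonuniform computability. arXiv:0811.3782.
\end{thebibliography}

\end{document}
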